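\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\def\Eq#1{Eq.\ (\ref{#1})}
\def\p{{\bf p}}
\def\k{{\bf k}}
\def\q{{\bf q}}
\def\h{{\bf h}}
\def\vv{{\bf v}}
\def\mD{m_{\rm D}}
\def\nc{N_{\rm c}}
\def\nf{N_{\rm f}}
\def\da{d_{\rm A}}
\def\Al{A_\parallel}
\def\At{A_\perp}
\def\xb{\bar x}

\begin{document}
\title{Shear viscosity in weakly coupled ${\cal N}{=}4$ Super Yang-Mills
theory beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the first two corrections to the leading-order shear viscosity
of ${\cal N}{=}4$ supersymmetric Yang-Mills (SYM) theory at small
't Hooft coupling $\lambda$. They multiply $\eta/s$ by
$1+\sqrt\lambda\,[\,0.143(6)-0.020(2)\ln L/L+O(1/L)\,]$, with
$L=\ln(1/\sqrt\lambda)$. Both coefficients are complete: the
next-to-leading order gain terms, which are unknown here as in QCD, first
matter in the remainder. The correction is positive at asymptotically weak
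coupling, and we show that the same holds in QCD.
\end{abstract}

\maketitle

The flow measured in heavy ion collisions indicates that the quark-gluon
plasma has a small ratio of shear viscosity to entropy density, $\eta/s$
\cite{flow}. Neither weak nor strong coupling methods are under control at
the relevant temperatures. It is therefore useful to have one gauge theory
in which $\eta/s$ can be expanded from both ends.

${\cal N}{=}4$ SYM is such a theory. At large $\nc$ and large
$\lambda=g^2\nc$, the leading term and its first correction are known
\cite{strong},
\begin{equation}
\frac{\eta}{s}=\frac1{4\pi}\left(1+15\,\zeta(3)\lambda^{-3/2}+\cdots\right).
\end{equation}
At small $\lambda$, Huot, Jeon, and Moore \cite{HJM} applied the kinetic
theory of Arnold, Moore, and Yaffe \cite{AMY1,AMY2} to find the
leading-order (LO) result. This is a function of $\lambda$, determined
numerically, whose expansion in inverse logarithms begins
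\begin{equation}
\left(\frac{\eta}{s}\right)_{\rm LO}\simeq
\frac{6.174}{\lambda^2\ln(2.36/\sqrt\lambda)}\,.
\label{eq:LO}
\end{equation}
It leaves out corrections of relative order $\sqrt\lambda$.

Some ingredients of this next-to-leading order (NLO) are available in SYM.
Caron-Huot found the correction to the thermal masses \cite{mass}.
Ghiglieri and Kim \cite{GK}, extending Ref.~\cite{qhat}, found the
corrections to transverse momentum broadening and to collinear splitting.
To our knowledge no NLO term of the SYM viscosity itself has been
obtained. In QCD, Ghiglieri, Moore, and Teaney computed the viscosity at
``almost'' NLO \cite{GMT1,GMT2}; see also Ref.~\cite{DM}. They could only
estimate the gain terms, which track where the momentum lost in a soft
collision goes.

Can any part of the correction be found without solving that problem? We
show that the two parametrically largest terms can. They are logarithmically
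enhanced, and the logarithms, including those in the gain terms, follow
from tree-level matrix elements. We work by power counting in momentum
regions, as is usual in thermal perturbation theory. The numbers we compute
come from zeta-function sums and from elementary quadratures specified
below.

We set $T=1$ and write $m=\sqrt\lambda$ for the common asymptotic thermal
mass, so that $\mD^2=2m^2$ and $L=\ln(1/m)$. Gluons, scalars, and fermions,
$a=G,S,F$, have $\nu_a=n_a\da$ states, with $n_a=2,6,8$ and
$\da=\nc^2-1$. The labels $X,Y$ run over $G,S$. With $f_a$ the equilibrium
distribution and $W_a=f_a(1{\pm}f_a)$, the departure from equilibrium is
proportional to $W_a\Phi_a$. Here $\Phi_a(\p)=\chi_a(p)I_{ij}(\hat\p)$ and
$I_{ij}(\hat\p)I_{ij}(\hat\k)=P_2(\hat\p\cdot\hat\k)$. The viscosity is
\cite{AMY1,AMY2}
\begin{equation}
\eta=\frac1{15}\max_\chi\,(2S-C)\,,\quad
S=\sum_a\nu_a\!\int\!\frac{d^3p}{(2\pi)^3}W_a\,p\,\chi_a\,.
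\label{eq:var}
\end{equation}
At LO the collision form $C$ is the sum of a collinear
$1\leftrightarrow2$ term and
\begin{align}
C_{22}=\frac18\sum_{abcd}\int d\Pi\,&|{\cal M}_{ab\to cd}|^2
f_af_b(1{\pm}f_c)(1{\pm}f_d)\nonumber\\
&\times(\Phi_a+\Phi_b-\Phi_c-\Phi_d)^2,
\label{eq:C22}
\end{align}
with $d\Pi$ the invariant phase space of the four particles. The matrix
elements are listed in Ref.~\cite{HJM}. We need only the limits in
Table~\ref{tbl:M}.

\begin{table}[t]
\begin{tabular}{|lll|}\hline
process & exchange & $|{\cal M}|^2/(\lambda^2\da)$\\ \hline
$aX\to aX$ & gluon & $4n_an_X\,s^2/t^2$\\
$FX\to YF$,\ \ $YX\to FF$ & fermion & $8n_Xn_Y\,s/|t|$\\
$GX\to SY$,\ \ $SX\to GY$ & & no singularity\\ \hline
\end{tabular}
\caption{\label{tbl:M}The $t\to0$ limits of the squared matrix elements of
Ref.~\cite{HJM}, summed over states. Here $t$ is the invariant transfer
from the first incoming to the first outgoing particle.}
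\end{table}

At leading logarithm gluons and scalars obey the same equation, so
$\chi_G=\chi_S\equiv\chi_B$. Then $S=(4\da/\pi^2)\,{\cal S}$ and
$C=(\lambda^2L\da/\pi^3)\,{\cal E}$, with
${\cal E}={\cal E}_T+{\cal E}_L$ and
\begin{align}
{\cal S}&=\int_0^\infty\! dp\;p^3\,(W_B\chi_B+W_F\chi_F)\,,\nonumber\\
{\cal E}_T&=6\int_0^\infty\! dp\;(W_B\chi_B^2+W_F\chi_F^2)\,,
\label{eq:LL}\\
{\cal E}_L&=\int_0^\infty\! dp\,\Big[p^2(W_B\chi_B'^2+W_F\chi_F'^2)
+\frac{p\,(\chi_B{-}\chi_F)^2}{\sinh p}\Big].\nonumber
\end{align}
${\cal E}_T$ describes transverse momentum diffusion. ${\cal E}_L$
describes longitudinal diffusion and boson-fermion conversion. Let
$K=\max(2{\cal S}-{\cal E})$, so that at this accuracy
$\eta/s=8K/(5\pi^3\lambda^2L)$. We will need three more numbers, evaluated
on the maximizer:
\begin{align}
w&={\cal E}_L/{\cal E}\,,\nonumber\\
\Al&=\frac2{\pi^2}\int_0^\infty\! dp\;p^2\,(W_B\chi_B'+W_F\chi_F')\,,
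\label{eq:moments}\\
\At&=\frac2{\pi^2}\int_0^\infty\! dp\;p\,(W_B\chi_B+W_F\chi_F)\,.\nonumber
\end{align}
$\Al$ and $\At$ are the averages of $\chi'$ and $\chi/p$ with weight
$\nu_aW_a$. From now on $\chi$ denotes the full LO solution divided by
$4\pi/(\lambda^2L)$. At fixed $p$ it equals the maximizer of
$2{\cal S}-{\cal E}$ up to $O(1/L)$.

The source $S$ and the entropy density are first corrected at relative
order $\lambda$. Since \Eq{eq:var} is stationary, a change $\delta C$ of
order $\lambda^{5/2}$ gives
\begin{equation}
\frac{\delta\eta}{\eta}=-\frac{\delta C[\chi]}{C[\chi]}\,.
\label{eq:pert}
\end{equation}

We now locate the logarithms in $\delta C$. Odd powers of $m$ come only
from bosons with momenta of order $m$. References \cite{GMT1,GMT2} identify
three regions where such bosons contribute. The scalars of SYM appear in
each, as particles of mass $m$, but add no new momentum scale.

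(a) In the \emph{collinear} region, the masses and the transverse
scattering kernel in the splitting rate are corrected. The correction to
the kernel is $O(q_\perp^{-3})$ at both small and large $q_\perp$
\cite{GK}, so the transverse integrals converge. The integral over a
daughter's energy $k$ behaves at worst as $\int dk$ for small $k$. This
region gives no logarithm.

(b) In the \emph{soft} region, hard particles only exchange momenta of
order $m$, with each other or with soft quasiparticles. This region contains
the corrections to the diffusion and conversion rates, and the unknown gain
terms. It has no infrared logarithm at this order, because the magnetic
scale $\lambda T$ first affects momentum transport at relative order
$\lambda$ \cite{qhat,GK}. It can have ultraviolet logarithms. Each must
cancel against an infrared logarithm of order $\lambda^{5/2}$ in a
neighboring region.

(c) In the \emph{semi-collinear} region, one external boson of a
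$2\leftrightarrow2$ process is soft. The other three particles are then
nearly collinear.

The LO processes are also neighbors of (b). For a boson with
$m\ll k\ll1$ they contribute $\lambda^2\int dk$, as \Eq{eq:soft} below
shows, so a correction of relative size $m/k$ would produce a logarithm.
There is no such correction. In large-angle scattering the expansion
parameter is $m^2/k^2$. In small-angle scattering and in splitting, the
integrands depend on the masses only through $m^2$. By dimensional analysis,
a term of first order in $1/k$ is then odd under reversal of all the $O(m)$
momenta, and it integrates to zero. Hence every logarithm in $\delta C$,
whether of loss or of gain type, can be read off from region (c).

Region (c) can be given in closed form. Let a particle $a$ of momentum $p$
absorb a boson $X$ of four-momentum $R\sim m$, and turn into $c$ and $d$
with momenta $k=zp$ and $p-k$. The invariants are $s=2P\cdot R$, $-zs$, and
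$-(1{-}z)s$. They are much larger than $m^2$, and the formation time $1/m$
is much shorter than the time $1/\lambda$ between scatterings. The vacuum
tree amplitude therefore applies. It is homogeneous of degree zero in the
invariants, so it depends only on $z$. The two-body phase space is
$dz/8\pi$. Thus $R$ drops out, and the soft leg can be integrated freely.

For a scalar this integral is $\zeta_S/2$ per state, where
$\zeta_S=\int d^3r\,f(\omega)/[(2\pi)^3\omega]$ and $\omega^2=r^2+m^2$. A
soft gluon may be off shell. However, in the gauge $v\cdot A=0$ with
$v=(1,\hat\p)$, the amplitude depends at leading power only on the
transverse field and on $v\cdot R$. It is therefore the on-shell amplitude.
The soft leg gives $\zeta_G/2$ per state, where
$2\zeta_G=-\langle v_\mu F^{\mu\rho}(v\cdot D)^{-2}
v_\nu F^\nu{}_\rho\rangle/\da$. The divergence at $v\cdot R\to0$ is a pure
power, and belongs to region (a). These are the condensates which determine
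the thermal masses, and their $O(m)$ parts are \cite{mass}
\begin{equation}
\delta\zeta_G=-\frac{\mD}{4\pi}\,,\qquad
\delta\zeta_S=-\frac{m}{4\pi}\,.
\label{eq:zeta}
\end{equation}
They are absent at LO, where external legs are massless. Any of the four
legs in \Eq{eq:C22} may be the soft one, so
\begin{align}
\delta C_{\rm(c)}={}&\sum_{X}\frac{\delta\zeta_X}{128\pi^3}\sum_{acd}
\int_0^\infty\!\! dp\int_0^p\!dk\;|{\cal M}_{aX\to cd}|^2\nonumber\\
&\times f_a(p)\,[1{\pm}f_c(k)]\,[1{\pm}f_d(p{-}k)]\nonumber\\
&\times[\chi_a(p)-\chi_c(k)-\chi_d(p{-}k)]^2.
\label{eq:semi}
\end{align}
This extends the semi-collinear process of Ref.~\cite{GMT1} to scalars.
Soft external legs also generate the $O(m)$ correction to the viscosity of
$\phi^4$ theory \cite{phi4}.

Equation (\ref{eq:semi}) diverges logarithmically at $k\to0$, and equally
at $k\to p$. Region (b) cuts off the divergence at $k\sim m$. Each line of
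Table~\ref{tbl:M} contributes.

For gluon exchange, $|{\cal M}|^2\propto p^2/k^2$, the statistical factor
is $W_a(p)/k$, and the last bracket is $k[\chi_a'(p)-\chi_X(k)/k]$. For
fermion exchange, $|{\cal M}|^2\propto p/k$, the statistical factor is
$1/(4\sinh p)$, and the bracket is $\pm(\chi_Y-\chi_F)$. The two fermion
exchange processes contribute equally. The last line gives a logarithm
through the Bose factor $1/k$, but it multiplies
$(\chi_G-\chi_S)^2=O(1/L^2)$ and can be dropped. Collecting terms,
\begin{align}
\delta C={}&\frac{\lambda^2\da}{16\pi^3}\sum_Xn_X\delta\zeta_X
\int_m^1\frac{dk}{k}\int_0^\infty\! dp\nonumber\\
&\times\Big\{\sum_an_a\,p^2W_a
\Big[\chi_a'(p)-\frac{\chi_X(k)}{k}\Big]^2\nonumber\\
&\qquad+\sum_Yn_Y\frac{p\,(\chi_Y-\chi_F)^2}{\sinh p}\Big\}
+O(\lambda^{5/2})\,.
\label{eq:logs}
\end{align}

The $\chi_a'^2$ term provides a check. It amounts to a shift
$\lambda\,\delta m^2L/4\pi$ of the longitudinal diffusion coefficient,
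where $\delta m^2=\lambda\sum_Xn_X\delta\zeta_X$ is the shift of the
asymptotic mass. Its gluonic part agrees with the ultraviolet logarithm
found in Ref.~\cite{GMT1} by a direct one-loop calculation in region (b).

The terms in \Eq{eq:logs} containing $\chi_X(k)/k$ are the logarithmic gain
terms. To evaluate them we need the LO solution for $m\ll k\ll1$. Such a
boson scatters mainly off hard particles, and its Coulomb logarithm is not
$L$ but $\ell=\ln(k/m)$. The part of $C$ which involves it has the form
\begin{equation}
\frac{\nu_X\lambda^2}{8\pi^3}\int dk\,\Big\{
\ell\Big(\chi_X'^2+\frac{6\chi_X^2}{k^2}\Big)
-2\sigma_X\frac{\chi_X}{k}+\cdots\Big\}.
\label{eq:soft}
\end{equation}
The term with $\sigma_X$ is the drive exerted by the anisotropic hard
particles. We will find that $\sigma_X$ is independent of $k$. The omitted
terms are either quadratic in $\chi_X$ with no factor of $\ell$, or
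suppressed by powers of $k$. Conversions, large-angle scattering with
hard momentum transfer, and the source $S$ are of the second kind.

Varying \Eq{eq:soft} gives
$-(\ell\chi_X')'+6\ell\chi_X/k^2=\sigma_X/k+O(\chi_X/k^2)$, and therefore
\begin{equation}
\frac{\chi_X(k)}{k}=\frac{\sigma_X}{6\ell}+O(\ell^{-2})\,.
\label{eq:run}
\end{equation}
Up to logarithms, the homogeneous solutions are $\chi_X\propto k^3$ and
$k^{-2}$. They matter only near $k\sim1$ and $k\sim m$, where $\chi_X/k$ is
of order one. Since $dk/k=d\ell$,
\begin{equation}
\int_m^1\!\frac{dk}k\,\frac{\chi_X}{k}=\frac{\sigma_X}6\ln L+O(1)\,,\quad
\int_m^1\!\frac{dk}k\,\frac{\chi_X^2}{k^2}=O(1)\,.
\label{eq:lnL}
\end{equation}
The trial functions of Ref.~\cite{GMT2} have a constant slope at small
$k$, and so do not display this $\ln L$.

Region (b) changes $\chi_X/k$ by order one near $k\sim m$. By
\Eq{eq:soft} this affects $C$ only at order $\lambda^2m$, with no
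logarithm. The same is true of the second-order effect of \Eq{eq:logs},
which scales as $\lambda^2\int dk\,(m/k)^2$. So \Eq{eq:pert} is valid to
the accuracy we need. Different prescriptions for extending the LO collision
term to $k\sim m$ also differ only at this level.

Two processes contribute to $\sigma_X$. The first is collinear emission,
which at leading power in $k$ produces only gluons. For $k\ll1$ the
splitting rate reduces to its single-scattering limit \cite{GB,GMT1}.
Including the Bose factor,
\begin{align}
\frac{d\Gamma}{dk}={}&\frac{\lambda}{4\pi^3k^2}\int\!\frac{d^2q}{(2\pi)^2}
\frac{\lambda\mD^2}{q^2(q^2+\mD^2)}\nonumber\\
&\times\int\! d^2h\,\Big|\frac{\h}{h^2+m^2}
-\frac{\h-\q}{(\h-\q)^2+m^2}\Big|^2\nonumber\\
={}&\frac{\lambda^2}{4\pi^3k^2}\int_0^\infty\!\! d\xi\,
\Big[\frac{{\rm arsinh}\,\xi}{\xi^2\sqrt{1+\xi^2}}
-\frac1{\xi(1+2\xi^2)}\Big]\nonumber\\
={}&\frac{\lambda^2(2-\ln2)}{8\pi^3k^2}\,,
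\end{align}
where $\xi=q/2m$. In $C$ this rate multiplies
$k^2(\chi_a'-\chi_G/k)^2$, and is summed over emitters with total weight
$\sum_a\nu_a\int W_a\,d^3p/(2\pi)^3=2\da=\nu_G$. The cross term adds
$(2-\ln2)\Al$ to $\sigma_G$.

The second process is gluon exchange with a hard particle, which is the
same for $G$ and $S$. Let $\vv$ be the direction of the hard particle and
$c=\hat\k\cdot\vv$. The boson gains momentum $\q$ and energy
$\omega=k'-k=\vv\cdot\q$, and $-t=q_\perp^2$, with $\perp$ taken relative
to $\vv$. From \Eq{eq:C22} and Table~\ref{tbl:M}, this process contributes
\begin{equation}
\Big\langle\int\!\frac{d^2q_\perp}{\pi q_\perp^4}\,\frac{k(1{-}c)}{k'}
\big[\Phi_X(\k')-\Phi_X(\k)-\q\cdot\nabla\Phi_a\big]^2\Big\rangle
\label{eq:el}
\end{equation}
to the braces in \Eq{eq:soft}. The average is over $c\in[-1,1]$ and over
the hard particle. Small $q_\perp$ reproduces the term proportional to
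$\ell$. We divide the integral at $-t=\Lambda^2$, with $m\ll\Lambda\ll k$.

Above $\Lambda$, the symmetry $\k\leftrightarrow\k'$ turns the cross term
into $4\chi_X(k)[\omega\Al P_2(c)+3\At c\,\hat\k\cdot\q_\perp]$. Define
$y=q_\perp^2/[2k^2(1{-}c)]$. Then
$\hat\k\cdot\q_\perp=(1{-}c)(\omega-ky)$, and the azimuthal average of
$k/k'$ is $1/D$, with $D=(1-2cy+y^2)^{1/2}$. For $\Lambda/k\to0$,
\begin{align}
J\equiv\int\!\frac{dy}{yD}&=\ln\frac{4k^2}{\Lambda^2}\,,\nonumber\\
\int\!\frac{dy}{y^2}\Big(1-\frac1D\Big)&=1+c-cJ\,.
\end{align}
Because $J$ does not depend on $c$, the contribution to $\sigma_X$ is
\begin{equation}
-\big\langle\Al P_2(c)(1{+}c{-}cJ)+3\At c(1{-}c^2)(1{-}J)\big\rangle=0\,.
\end{equation}

Below $\Lambda$ we must include screening. Let $x=\omega/q$ and
$\xb=1-x^2$, and let $\phi$ be the azimuth between $\hat\k$ and $\vv$ about
$\q$. The measure in \Eq{eq:el} becomes \cite{AMY2,GMT2}
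\begin{equation}
\int_{-1}^1\!dx\int_0^{\Lambda/\sqrt{\xb}}\!\!q\,dq\int\frac{d\phi}{2\pi}
\Big|\frac1{q^2+\mD^2\Pi_L}-\frac{\cos\phi}{q^2+\mD^2\Pi_T}\Big|^2,
\end{equation}
with $\Pi_L=1-x\,{\rm artanh}\,x+i\pi x/2$ and
$\Pi_T=(1/\xb-\Pi_L)/2$. On either particle, $\hat\q\cdot\nabla$ acts as
$x\chi'+(\chi/p)\,\xb\,\partial_x$. The part of the cross term containing
$\chi_X'$ is a total derivative in $k$, and does not enter the equation for
$\chi_X$.

For the rest we use the addition theorem
$P_2(\hat\k\cdot\vv)=\sum_{j=0}^2\psi_j(x_1)\psi_j(x_2)\cos j\phi$, with
$\psi_0=P_2$, $\psi_1=x\sqrt{3\xb}$, and $\psi_2=\sqrt3\,\xb/2$. Writing
$u_j=\xb\psi_j'$, the contribution to $\sigma_X$ is
$\sum_j\int_{-1}^1dx\,H_j\,u_j(\Al x\psi_j+\At u_j)$. Here
$H_0=H_{LL}+H_{TT}/2$, $H_1=-H_{LT}$, and $H_2=H_{TT}/4$. The $q$ integrals
are $H_{IJ}=\ln(\Lambda/\mD)-h_{IJ}/2$, where
\begin{equation}
h_{IJ}=\ln\xb+{\rm Re}\,
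\frac{\Pi_I\ln\Pi_I-\Pi_J^*\ln\Pi_J^*}{\Pi_I-\Pi_J^*}\,.
\label{eq:h}
\end{equation}
The coefficient of $\ln\Lambda$ integrates to zero, as it must. Altogether,
\begin{equation}
\sigma_S=\alpha\Al+\beta\At\,,\qquad
\sigma_G=\sigma_S+(2-\ln2)\Al\,,
\label{eq:sigma}
\end{equation}
\begin{align}
\alpha=-\int_0^1\!dx\,x^2\xb\,\Big[&\tfrac32(3x^2{-}1)h_{LL}
+\tfrac38(7x^2{-}3)h_{TT}\nonumber\\
&-3(1{-}2x^2)h_{LT}\Big],\\
\beta=-\int_0^1\!dx\,\xb\,\Big[&x^2\xb\big(9h_{LL}+\tfrac{21}4h_{TT}\big)
\nonumber\\
&-3(1{-}2x^2)^2h_{LT}\Big].
\end{align}
Integrals of this kind make up the LO gain terms of Ref.~\cite{GMT2}.
Six-point Gauss quadrature, with the values in Table~\ref{tbl:h}, gives
$\alpha\simeq0.14$ and $\beta\simeq0.18$.

\begin{table}[t]
\begin{tabular}{|crrr|}\hline
$x$ & $h_{LL}$ & $h_{TT}$ & $h_{LT}$\\ \hline
0.0338 & $0.998$ & $-3.564$ & $0.045$\\
0.1694 & $0.954$ & $-1.725$ & $0.224$\\
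0.3807 & $0.751$ & $-0.657$ & $0.408$\\
0.6193 & $0.226$ & $0.004$ & $0.418$\\
0.8306 & $-0.891$ & $0.329$ & $0.127$\\
0.9662 & $-3.482$ & $0.370$ & $-0.483$\\ \hline
\end{tabular}
\caption{\label{tbl:h}The functions of \Eq{eq:h} at the Gauss-Legendre
nodes on $[0,1]$.}
\end{table}

We can now assemble the result. By \Eq{eq:lnL}, \Eq{eq:logs} becomes
\begin{equation}
\delta C=\frac{\lambda^2\da}{2\pi^3}\sum_Xn_X\delta\zeta_X
\Big[L\,{\cal E}_L-\frac{\pi^2}6\Al\sigma_X\ln L+O(1)\Big].
\end{equation}
Inserting this and \Eq{eq:zeta} in \Eq{eq:pert}, and using ${\cal E}=K$ at
the maximum, we find
\begin{equation}
\frac{\eta}{s}=\Big(\frac{\eta}{s}\Big)_{\rm LO}
\Big\{1+\sqrt\lambda\Big[c_1-c_2\frac{\ln L}{L}
+O\Big(\frac1L\Big)\Big]\Big\},
\label{eq:main}
\end{equation}
\begin{equation}
c_1=\frac{3+\sqrt2}{4\pi}\,w\,,\qquad
c_2=\frac{\pi\Al\,(3\sigma_S+\sqrt2\,\sigma_G)}{24K}\,.
\label{eq:c}
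\end{equation}
Here $(\eta/s)_{\rm LO}$ is the full LO function of Ref.~\cite{HJM}, not
its truncation (\ref{eq:LO}). The result is independent of $\nc$. Since
$0<w<1$, the coefficient $c_1$ is positive. The soft scalars, which supply
the 3 in \Eq{eq:c}, account for about two thirds of it.

It remains to evaluate $K$, $w$, $\Al$, and $\At$. Take the trial function
\begin{equation}
\tilde\chi_B=\frac{p^2}2\Big(1-\frac45e^{-p}\Big),\quad
\tilde\chi_F=\frac{p^2}2\Big(1+\frac15e^{-p}\Big).
\end{equation}
Expanding the weights in powers of $e^{-p}$ reduces the integrals in
Eqs.\ (\ref{eq:LL}) and (\ref{eq:moments}) to zeta values. They give
${\cal S}=119.764$, ${\cal E}_T=71.002$, ${\cal E}_L=48.879$,
$\Al=2.528$, and $\At=1.226$. Hence $2{\cal S}-{\cal E}=119.646$ and
$\tilde w=0.4077$.

The error can be bounded. Regard ${\cal E}$ as an inner product.
Integration by parts gives, for any $\varphi$,
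${\cal S}[\varphi]-{\cal E}(\tilde\chi,\varphi)
=\int dp\,p^3(W_B\rho_B\varphi_B+W_F\rho_F\varphi_F)$, where
\begin{align}
\rho_B&=\tfrac35e^{-p}+2f_F-\tfrac25(1+2p)f_B\,,\nonumber\\
\rho_F&=\tfrac35e^{-p}-2f_B+\tfrac15(8+p)f_F\,.
\end{align}
Choose $\varphi=\chi-\tilde\chi$, with $\chi$ the exact leading-log
maximizer. The Cauchy-Schwarz inequality and ${\cal E}\ge{\cal E}_T$ then
give
\begin{equation}
{\cal E}[\chi-\tilde\chi]\le\frac16\int_0^\infty\! dp\,p^6
(W_B\rho_B^2+W_F\rho_F^2)<0.03\,.
\label{eq:err}
\end{equation}
(The two terms of the integral are $0.079$ and $0.094$, by the trapezoid
rule with step $1/2$.) The left side equals $K-119.646$. So $8K/5\pi^3$
lies between $6.173$ and $6.176$, in agreement with \Eq{eq:LO}.

By \Eq{eq:err}, the angle $\theta$ between $\chi$ and $\tilde\chi$ obeys
$\sin\theta<0.016$. The form ${\cal E}_L$ defines an operator with spectrum
in $[0,1]$, so its normalized expectation values in the two vectors differ
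by at most $\sin\theta$. Thus $w=0.408\pm0.016$. Cauchy-Schwarz likewise
gives $\Al=2.53\pm0.08$ and $\At=1.23\pm0.04$. Then $\sigma_S\simeq0.57$
and $\sigma_G\simeq3.9$, and
\begin{equation}
c_1=0.143\pm0.006\,,\qquad c_2=0.020\pm0.002\,.
\end{equation}

The same argument applies to QCD, where only gluons can be soft external
legs. Longitudinal diffusion and conversion each change by half the
fractional shift of the corresponding asymptotic mass squared. For
$\nc=\nf=3$ we have $\mD^2=\lambda/2$, and that shift is $-2\mD/\pi$ for
both gluons and quarks \cite{mass,GMT1}. Therefore
$c_1=w/(\sqrt2\,\pi)$, which is again positive.

The leading-log problem in this case is \Eq{eq:LL}, with the conversion
term multiplied by $1/9$ and the fermion source by $9/4$. The best trial
function proportional to $p^2$ is
$(\tilde\chi_B,\tilde\chi_F)=(1.072,\,2.179)\,p^2/2$. It gives
$\tilde w=0.414$ and $\eta g^4\ln(1/g)=106.45$. The exact coefficient is
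$106.66$ \cite{AMY1}, so $\sin\theta<0.05$ and
\begin{equation}
c_1^{\rm QCD}=0.09\pm0.01\qquad(\nf=3)\,.
\end{equation}
At equal $\lambda$, the correction is larger in SYM. In terms of $\mD/T$,
the variable advocated in Ref.~\cite{HJM} for such comparisons, the two
theories are closer: the correction is $0.10\,\mD/T$ in SYM and
$0.13\,\mD/T$ in QCD.

A positive sign may seem at odds with the large decrease of $\eta$ found
in Ref.~\cite{GMT2}. That decrease comes mostly from the correction to
transverse momentum broadening, which has no logarithm and so belongs to
the $O(1/L)$ remainder of \Eq{eq:main}. In SYM this correction is
$\delta\hat q=2.354\,\lambda^2\mD/6\pi$ \cite{GK}, to be compared with
$\hat q=\lambda^2L/\pi$. It contributes
$-0.555(1-w)/L\simeq-0.33/L$ to the square bracket, which exceeds $c_1$ in
size once $\lambda\gtrsim0.01$. We have not computed the rest of the $1/L$
coefficient. That requires the nonlogarithmic gain terms and a numerical
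treatment of the splitting rate. Equation (\ref{eq:main}) is therefore an
asymptotic result, and should not be used as an estimate at
$\lambda\sim1$.

In summary, we have extended the weak-coupling expansion of $\eta/s$ in
${\cal N}{=}4$ SYM by two terms, which are all those that are parametrically
larger than the unknown gain terms. The first arises because thermal masses
deplete the soft bosons, and so slow longitudinal diffusion and conversion.
The second arises because the anisotropy of a soft boson depends
logarithmically on its momentum. A complete NLO calculation must reproduce
both.

As a last remark, the result also gives the dependence on R-charge chemical
potentials $\mu_i$ for the three complex scalars. The symmetric plasma is
metastable for $|\mu_i|<m$ \cite{YY}; we keep $|\mu_i|/m$ fixed below 1.
For momenta $k\gg m$, effects linear in $\mu_i$ cancel by charge
conjugation, and those of order $\mu_i^2/k^2$ give no logarithm. In the
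condensate, the average of $T/(\omega\mp\mu_i)$ replaces $m$ by
$(m^2-\mu_i^2)^{1/2}$. So the 3 in both coefficients of \Eq{eq:c} becomes
$\sum_i(1-\mu_i^2/m^2)^{1/2}$. At leading logarithm, R charge therefore
lowers $\eta/s$ in the weakly coupled plasma.

\end{document}
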